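# The Outage Probability of Large Correlated Multi-Antenna Channels Beyond the Gaussian Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper evaluates the outage probability of MIMO Rayleigh channels with correlation at both ends, when the numbers of antennas are proportional to $n$. At every rate of order $n$ below the ergodic rate, the outage probability is determined up to a factor that stays bounded with $n$, although the probability itself decays like $e^{-cn^2}$. The answer is given by two explicit equations whose unknowns are measures. They are solved by a convergent iteration, and they reduce to the classical pair of scalar equations at the ergodic rate. The proof carries out the replica computation rigorously with a number of replicas proportional to $n$. As an application, a water-filling rule is shown to minimize the outage probability up to a factor of order $n$.

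## I. Introduction

When a multi-antenna channel fades slowly, reliable communication is limited by the outage probability, which is the probability that the mutual information falls below the rate of the code [1], [2]. Antenna correlation is usually described by the Kronecker model [3]. For this model, Moustakas, Simon and Sengupta [4] computed the mean and variance of the mutual information of large arrays by the replica method. Hachem, Khorunzhiy, Loubaton, Najim and Pastur [5] proved these formulas and established a Central Limit Theorem (CLT), with the aim of approximating the outage probability. Gaussian approximations were later obtained for variance profiles [6], Rice channels [7] and correlated non-Gaussian fading [8].

These results describe a window of bounded width around a mean of order $n$. They control the absolute error on the outage probability, and not the relative error. They do not give its order of magnitude once the rate is reduced by a fixed fraction.

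For uncorrelated antennas, the eigenvalues of the channel form a Coulomb gas. Kazakopoulos, Mertikopoulos, Moustakas and Caire [9] used this fact to compute the exponent of the outage probability, and found that the Gaussian approximation gives the wrong one. See also [10]–[12]. Correlation destroys the Coulomb gas structure. Exact determinantal formulas remain available [13], but their size grows with $n$. With correlation at one end, one also has the large deviation principle of Guionnet and Zeitouni [14]. Its rate function is a variational problem over flows of measures, and its accuracy is a factor $e^{o(n^2)}$. We know of no earlier evaluation of the outage exponent with correlation at both ends.

We give an explicit formula for this exponent, for arbitrary bounded correlation matrices and at any fixed Signal to Noise Ratio (SNR). We then prove that the formula, with an elementary prefactor, gives the outage probability itself up to a bounded factor. The estimate is uniform from the CLT window down to any fixed positive rate per antenna. We do not identify the bounded factor, and we do not study the upper tail.

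The replica method computes $\mathbb E e^{-kI}$ for integer $k$, where $I$ is the mutual information, and then lets $k$ tend to zero. Far below the mean, the relevant $k$ is of order $n$, so no such continuation is needed. The difficulty is that the two $k\times k$ order parameters are no longer close to multiples of the identity. We show that the spectrum of each is an explicit function of the spectrum of the other. The main point is that these two maps are strict contractions at every SNR and every rate.

Several ingredients are borrowed. The reduction to $k\times k$ matrices is that of [4], written here with positive matrices. Given one order parameter, the other follows the ensemble of Borodin and Péché [15]. We compute its mean spectrum with a difference operator, in the manner of [16], [17], and we bound variances by the Poincaré–Nash inequality as in [5]. Equations of the same family arise formally for two-matrix models [18]. The use of two norms to obtain a contraction goes back to [19].

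Section II states the results and Section III collects the tools. Section IV evaluates the Laplace transform of the mutual information, and Section V deduces the outage probability. Two proofs are placed in an appendix.

## II. Notations and Statement of the Main Results

### A. The channel model

The channel has $n$ transmit and $N$ receive antennas. Its matrix is $\mathbf G=\boldsymbol\Psi\mathbf W\widetilde{\boldsymbol\Psi}$, where $\mathbf W$ has independent $\mathcal{CN}(0,1)$ entries. By unitary invariance, the mutual information $\log\det(\mathbf I+\frac\rho n\mathbf G\mathbf G^*)$ has the law of

$$
I_n=\log\det\Big(\mathbf I_N+\frac1n\mathbf Y\mathbf Y^*\Big),\qquad \mathbf Y=\mathbf D^{1/2}\mathbf X\widetilde{\mathbf D}^{1/2}.
$$

Here $\mathbf X$ is distributed as $\mathbf W$. The diagonal matrices $\mathbf D$ and $\widetilde{\mathbf D}$ contain the eigenvalues $d_i$ of $\rho\boldsymbol\Psi\boldsymbol\Psi^*$ and $\tilde d_j$ of $\widetilde{\boldsymbol\Psi}\widetilde{\boldsymbol\Psi}^*$. Thus the SNR is included in $\mathbf D$. We set $\Phi(k)=\mathbb E e^{-kI_n}$.

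### B. Assumptions and notations

Our only assumption is the following.

**(A)** There are constants $c_*$ and $d_*$ such that $c_*^{-1}\le N/n\le c_*$ and $0\le d_i,\tilde d_j\le d_*$.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $c_*$, $d_*$ and the fixed parameters of the statement at hand. The same holds for the constants in $\mathcal O(\cdot)$ and $\asymp$. We write $\langle g,m\rangle=\int g\,dm$ and $a=1/d_*$. Put

$$
U(y)=\frac1n\sum_i\log(1+d_iy),\qquad \widetilde U(x)=\frac1n\sum_j\log(1+\tilde d_jx).
$$

In this notation, the approximation of $\mathbb EI_n$ established in [5] is

$$
V_n=n\big[U(\tilde\delta)+\widetilde U(\delta)-\delta\tilde\delta\big],\qquad \delta=U'(\tilde\delta),\quad \tilde\delta=\widetilde U'(\delta). \tag{1}
$$

We replace the numbers $\delta$ and $\tilde\delta$ by measures. For a compactly supported positive measure $m$ on $\mathbb R_+=[0,\infty)$, let

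$$
\phi_m(y)=U'(y)+\int\frac{m(dq)}{q-y}.
$$

Define a measure $\mathcal Tm$ by its moments,

$$
\int q^p\,(\mathcal Tm)(dq)=-\frac1{2\pi\mathbf i\,(p+1)}\oint\phi_m(y)^{p+1}\,dy,\qquad p\ge0. \tag{2}
$$

The contour lies in $\{\operatorname{Re}y>-a\}$ and turns once counterclockwise around the support of $m$. Define $\widetilde{\mathcal T}$ in the same way, with $\widetilde U$ in place of $U$.

**Proposition 1.** *Formula (2) defines a compactly supported positive measure on $\mathbb R_+$ with the same mass as $m$. For every $\kappa\ge0$, the system*

$$
\mu=\mathcal T\tilde\mu,\qquad \tilde\mu=\widetilde{\mathcal T}\mu \tag{3}
$$

*has exactly one solution made of two such measures of mass $\kappa$. The iteration of (3) converges to it geometrically.*

System (3) can also be written for the functions $w(x)=\int\frac{\mu(dq)}{q+x}$ and $\tilde w(x)=\int\frac{\tilde\mu(dq)}{q+x}$. With $\ell(u)=\log(1+u)-u$, formula (8) below gives, for $\operatorname{Re}x>0$,

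$$
w(x)=\frac\kappa x+\frac1{2\pi}\int_{\mathbb R}\ell\Big(\frac{U'(y)+\tilde w(-y)}x\Big)\,dv,\qquad y=-\frac a2+\mathbf iv,
$$

together with the symmetric equation for $\tilde w$.

From the solution of mass $\kappa$ we form

$$
S_n(\kappa)=\int U\,d\tilde\mu+\int\big[\widetilde U(q)-q\widetilde U'(q)\big]\,\mu(dq).
$$

We then set $\Lambda_n(0)=0$ and

$$
\Lambda_n(\kappa)=\kappa^2\int_\kappa^\infty\frac{S_n(s)}{s^3}\,ds,\qquad \mathcal E_n(r)=\sup_{\kappa\ge0}\big[\Lambda_n(\kappa)-\kappa r\big]. \tag{4}
$$

**Proposition 2.** *The function $\Lambda_n$ is concave, and $0\le\Lambda_n(\kappa)\le c_*\big(\log(1+\kappa)+d_*^2\big)$. For every $K$, it is differentiable on $[0,K]$ and $\Lambda_n'$ is $C$-Lipschitz there. Moreover,*

$$
\kappa\Lambda_n'(\kappa)=2\Lambda_n(\kappa)-S_n(\kappa),\qquad \Lambda_n'(0)=V_n/n. \tag{5}
$$

Proposition 1 is proved in Section III and Proposition 2 in Appendix B.

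### C. Statement of the main results

**Theorem 1.** *Assume (A) and fix $K>0$. For every real $k\in[0,Kn]$,*

$$
\big|\log\mathbb Ee^{-kI_n}+n^2\Lambda_n(k/n)\big|\le C .
$$

**Theorem 2.** *Assume (A) and fix $r_0>0$. There are $C$ and $n_0$, depending only on $c_*,d_*,r_0$, such that for all $n\ge n_0$ and all $r\ge r_0$,*

$$
C^{-1}\,\frac{e^{-n^2\mathcal E_n(r)}}{1+n\kappa_r}\ \le\ \mathbb P(I_n\le nr)\ \le\ C\,\frac{e^{-n^2\mathcal E_n(r)}}{1+n\kappa_r},
$$

*where $\kappa_r$ is any maximizer in (4).*

By (5), the exponent has the parametric form

$$
r=\frac{2\Lambda_n(\kappa)-S_n(\kappa)}{\kappa},\qquad \mathcal E_n(r)=S_n(\kappa)-\Lambda_n(\kappa).
$$

As $\kappa\to0$, the measures $\mu/\kappa$ and $\tilde\mu/\kappa$ concentrate at $\delta$ and $\tilde\delta$. The mean and the variance found in [5] are the first two Taylor coefficients of $\Lambda_n$ at zero (Appendix B).

The result also tells the transmitter which covariance to use. Fix $p_*\ge1$. Let $\mathcal P$ be the set of matrices $\mathbf P\succeq0$ with $\operatorname{tr}\mathbf P\le n$ and $\|\mathbf P\|\le p_*$, and put $I_n(\mathbf P)=\log\det(\mathbf I+\frac1n\mathbf Y\mathbf P\mathbf Y^*)$. This amounts to replacing the $\tilde d_j$ by the eigenvalues of $\widetilde{\mathbf D}^{1/2}\mathbf P\widetilde{\mathbf D}^{1/2}$. Write $\Lambda_n(\kappa;\mathbf P)$ for the resulting function.

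**Corollary 1.** *For $n\ge n_0$ and $r\ge r_0$,*

$$
\Big|\log\inf_{\mathbf P\in\mathcal P}\mathbb P\big(I_n(\mathbf P)\le nr\big)+n^2\sup_{\kappa\ge0}\ \max_{\mathbf P\in\mathcal P\ \mathrm{diagonal}}\big[\Lambda_n(\kappa;\mathbf P)-\kappa r\big]\Big|\le\log n+C,
$$

*and some diagonal $\mathbf P$ is optimal up to a factor $Cn$. For $\mathbf P=\operatorname{diag}(p_j)$, the function $\Lambda_n(\kappa;\mathbf P)$ is concave in $(p_j)$, with*

$$
\frac{\partial\Lambda_n}{\partial p_j}=\frac1n\int\frac{\tilde d_jq}{1+p_j\tilde d_jq}\,\mu(dq). \tag{6}
$$

The optimal powers therefore equalize (6) over the modes with $0<p_j<p_*$. When $\mu$ is a point mass, this is classical water-filling.

## III. Mathematical Tools and Some Useful Results

In this section and in Sections IV-A to IV-C, the sizes of $\mathbf D$ and $\widetilde{\mathbf D}$ may be any integers at most $c_*n$, with the normalization $1/n$ unchanged. The two sides then play symmetric roles, and every statement has a counterpart with the tildes exchanged.

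### A. The map $\mathcal T$ and its derivative

Fix $K$, and let $\mathcal M$ be the set of compactly supported positive measures on $\mathbb R_+$ of mass at most $K$. In Sections III-A and III-B we only use that

$$
U'(y)=\sum_i\frac{\alpha_i}{y+a_i},\qquad \alpha_i>0,\quad \sum_i\alpha_i\le c_*,\quad a_i\ge a. \tag{7}
$$

Let $\mathcal L$ be the line $y=-a/2+\mathbf iv$, $v\in\mathbb R$. On $\mathcal L$ we have $\operatorname{Re}\phi_m\ge0$ and $|\phi_m(y)|\le(c_*+K)/|y|$. Hence $\phi_m$ maps $\mathcal L$ into the half-disc

$$
\Delta=\{x:\ \operatorname{Re}x\ge0,\ |x|\le L\},\qquad L=2(c_*+K)/a.
$$

For $g$ analytic near $\Delta$, set

$$
|g|_1=\sup_\Delta|g'|,\qquad |g|_0=\sup_{0\le q\le L}(a+q)|g'(q)|,
$$

and define

$$
(\mathcal A_mg)(z)=\frac1{2\pi}\int_{\mathcal L}\frac{g(\phi_m(y))-g(0)}{z-y}\,dv,\qquad \operatorname{Re}z>-a/2 .
$$

**Lemma 1.** *Let $m\in\mathcal M$. Then (2) defines a positive measure on $[0,L]$ with the mass of $m$. For every $g$ analytic near $\Delta$,*

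$$
|\mathcal A_mg|_0\le\theta\,|g|_0,\qquad \theta=\frac L{a+L}<1 .
$$

The proof is in Appendix A.

For $p\ge1$ the integrand in (2) is $\mathcal O(|y|^{-2})$, so the contour can be opened into $\mathcal L$. With $G(x)=\int_0^x(g(u)-g(0))\,du$, this gives

$$
\langle g,\mathcal Tm\rangle=g(0)\,m(\mathbb R_+)+\frac1{2\pi}\int_{\mathcal L}G(\phi_m(y))\,dv \tag{8}
$$

for polynomials $g$. Since $|G(x)|\le|g|_1|x|^2/2$ on $\Delta$, Runge's theorem extends (8) to every $g$ analytic near $\Delta$. Summing (2) also gives

$$
\int e^{-sq}\,(\mathcal Tm)(dq)=\frac1{2\pi\mathbf is}\oint e^{-s\phi_m(y)}\,dy,\qquad s>0. \tag{9}
$$

### B. A norm for which $\mathcal T$ is a contraction

Let $\mathcal H$ be the Hardy space $H^2$ of the half-plane $\{\operatorname{Re}z>-a/2\}$, with $\|g\|^2=\frac1{2\pi}\int_{\mathcal L}|g|^2dv$. By Cauchy's formula, $|g(0)|+|g|_0+|g|_1\le C\|g\|$.

**Lemma 2.** *There are $\theta_1<1$ and a norm $\|\cdot\|_\diamond$ on $\mathcal H$, equivalent to $\|\cdot\|$, such that for all $m\in\mathcal M$,*

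$$
\|\mathcal A_mg\|_\diamond\le C|g|_1\quad(g\text{ analytic near }\Delta),\qquad \|\mathcal A_mg\|_\diamond\le\theta_1\|g\|_\diamond\quad(g\in\mathcal H).
$$

*The norm and $\theta_1$ depend only on $c_*,d_*,K$.*

*Proof.* The function $\mathcal A_mg$ is the orthogonal projection onto $\mathcal H$ of $g\circ\phi_m-g(0)\in L^2(\mathcal L)$. The latter is bounded by $|g|_1(c_*+K)/|y|$, so $\|\mathcal A_mg\|\le C|g|_1$.

Next, for every $\varepsilon>0$ there is $C_\varepsilon$ such that

$$
|g|_1\le\varepsilon\|g\|+C_\varepsilon|g|_0,\qquad g\in\mathcal H .
$$

Otherwise some sequence would satisfy $|g_j|_1=1$, $\|g_j\|\le1/\varepsilon$ and $|g_j|_0\to0$. By Montel's theorem, a subsequence would converge locally uniformly to a function $g$ with $|g|_1=1$ and $g'=0$ on $[0,L]$, which is impossible.

It follows that $\|\mathcal A_mg\|\le\frac12\|g\|+C_1|g|_0$ for some $C_1$. Put $\|g\|_\diamond=\|g\|+A|g|_0$ with $A=2C_1/(1-\theta)$. By Lemma 1,

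$$
\|\mathcal A_mg\|_\diamond\le\tfrac12\|g\|+\tfrac{1+\theta}2A|g|_0 ,
$$

so $\theta_1=(1+\theta)/2$ works. ∎

For a finite signed measure $\sigma$ on $\mathbb R_+$, let $\|\sigma\|_*=\sup\{|\langle g,\sigma\rangle|:\|g\|_\diamond\le1\}$. By the Paley–Wiener and Plancherel theorems,

$$
\|\sigma\|_*^2\asymp\int_0^\infty e^{-as}\Big|\int e^{-sq}\sigma(dq)\Big|^2ds=\frac1{2\pi}\int_{\mathcal L}\Big|\int\frac{\sigma(dq)}{q-y}\Big|^2dv. \tag{10}
$$

Let $m_0,m_1\in\mathcal M$ and $\sigma=m_1-m_0$. Differentiate (8) along $m_\tau=m_0+\tau\sigma$. The first derivative is $g(0)\sigma(\mathbb R_+)+\langle\mathcal A_{m_\tau}g,\sigma\rangle$. The second is $\frac1{2\pi}\int_{\mathcal L}g'(\phi_{m_\tau})(\phi_{m_1}-\phi_{m_0})^2dv$. Lemma 2 and (10) then give the two estimates that we shall use:

$$
\|\mathcal Tm_1-\mathcal Tm_0\|_*\le\theta_1\|\sigma\|_*+C|\sigma(\mathbb R_+)|, \tag{11}
$$

$$
\langle g,\mathcal Tm_1-\mathcal Tm_0\rangle=g(0)\sigma(\mathbb R_+)+\langle\mathcal A_{m_0}g,\sigma\rangle+\mathcal O\big(|g|_1\|\sigma\|_*^2\big). \tag{12}
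$$

*Proof of Proposition 1.* Take $K\ge\kappa$. By Lemma 1, any solution is carried by $[0,L]$. The positive measures of mass $\kappa$ on $[0,L]$ form a compact metric space for $\|\cdot\|_*$. By (11), both $\mathcal T$ and $\widetilde{\mathcal T}$ contract this space by the factor $\theta_1$. Banach's fixed point theorem applies. ∎

### C. The replica identity

Let $k\ge1$ be an integer. Let $\mathbf Z$ and $\widetilde{\mathbf Z}$ be independent matrices with $k$ columns and independent $\mathcal{CN}(0,1)$ entries. Define the $k\times k$ matrices

$$
\mathbf Q=\frac1n\mathbf Z^*\mathbf D\mathbf Z,\qquad \widetilde{\mathbf Q}=\frac1n\widetilde{\mathbf Z}^*\widetilde{\mathbf D}\widetilde{\mathbf Z}.
$$

A Gaussian integration gives $e^{-kI_n}=\mathbb E_{\mathbf Z}\exp(-\frac1n\operatorname{tr}\mathbf Z^*\mathbf Y\mathbf Y^*\mathbf Z)$. Given $\mathbf Z$, the columns of $n^{-1/2}\mathbf Z^*\mathbf Y$ are independent with covariances $\tilde d_j\mathbf Q$. Averaging over $\mathbf X$ therefore yields $\prod_j\det(\mathbf I+\tilde d_j\mathbf Q)^{-1}$. Two more Gaussian integrations give

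$$
\Phi(k)=\mathbb E\,e^{-n\operatorname{tr}\widetilde U(\mathbf Q)}=\mathbb E\,e^{-n\operatorname{tr}\mathbf Q\widetilde{\mathbf Q}}=\mathbb E\,e^{-n\operatorname{tr}U(\widetilde{\mathbf Q})}. \tag{13}
$$

Let $\mathbb E_k$ denote expectation under the law of $(\mathbf Z,\widetilde{\mathbf Z})$ reweighted by $e^{-n\operatorname{tr}\mathbf Q\widetilde{\mathbf Q}}/\Phi(k)$. Under this law and given $\widetilde{\mathbf Z}$, the rows of $\mathbf Z$ are independent centered circular Gaussian vectors with covariances at most $\mathbf I$.

Let $\omega$ and $\tilde\omega$ be the measures that put mass $1/n$ on each eigenvalue of $\mathbf Q$ and of $\widetilde{\mathbf Q}$, respectively. Both have mass $\kappa=k/n$.

## IV. The Laplace Transform: Proof of Theorem 1

### Outline of the proof

In step A we show that the random pair $(\omega,\tilde\omega)$ almost solves (3). In step B the contraction property shows that its mean is within $\mathcal O(n^{-2})$ of the solution. Step C integrates this estimate over the SNR. Step D passes from integer to real $k$. Until then, $k\le Kn$ is a positive integer.

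### A. The spectra almost solve the system

**Lemma 3.** *Let $\xi=\omega-\mathcal T\tilde\omega$. For every $s>0$,*

$$
\big|\mathbb E_k\langle e^{-s\,\cdot},\xi\rangle\big|\le\frac{Cs^2}{n^2},\qquad \mathbb E_k\langle e^{-s\,\cdot},\xi\rangle^2\le\frac{Cs}{n^2}+\frac{Cs^4}{n^4}.
$$

*Consequently $\|\mathbb E_k\xi\|_*\le Cn^{-2}$ and $\mathbb E_k\|\xi\|_*^2\le Cn^{-2}$.*

*Proof.* We condition on $\widetilde{\mathbf Z}$ and compute the conditional mean exactly.

Let $q=(q_l)$ and $b=(b_l)$ be the eigenvalues of $\mathbf Q$ and $\widetilde{\mathbf Q}$, and suppose first that the $b_l$ are distinct. Let $\mathcal J(q,b)$ be the average of $e^{-n\operatorname{tr}\mathbf O\mathbf Q\mathbf O^*\widetilde{\mathbf Q}}$ over Haar unitary matrices $\mathbf O$. The Harish-Chandra–Itzykson–Zuber formula [20] states that

$$
\mathcal J(q,b)=\mathrm{const}\cdot\frac{\det[e^{-nq_jb_l}]}{\operatorname{Van}(q)\operatorname{Van}(b)},
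$$

where $\operatorname{Van}$ is the Vandermonde determinant. Put $h=s/n$, and let $e_l$ be the $l$-th basis vector. Expanding the determinant shows that

$$
\sum_l\frac{\operatorname{Van}(b+he_l)}{\operatorname{Van}(b)}\,\mathcal J(q,b+he_l)=\Big(\sum_je^{-sq_j}\Big)\mathcal J(q,b).
$$

By continuity this also holds when some $q_j$ coincide.

The original law of $\mathbf Q$ is unitarily invariant, and under it $\mathbb E\mathcal J(q,b)=e^{-n\sum_lU(b_l)}$. Averaging the last identity and dividing by this quantity gives

$$
\mathbb E_k\big[\operatorname{tr}e^{-s\mathbf Q}\,\big|\,\widetilde{\mathbf Z}\big]=\frac1{2\pi\mathbf ih}\oint\prod_l\frac{y+h-b_l}{y-b_l}\prod_i\frac{1+d_iy}{1+d_i(y+h)}\,dy, \tag{14}
$$

where the contour encloses the $b_l$ and no other pole. By continuity, (14) holds for every $b$.

Suppose $h\le a/2$. After translating $y$ by $-h/2$, the integrand in (14) equals $e^{-s\bar\phi(y)}$, where

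$$
\bar\phi(y)=\frac1h\int_{-h/2}^{h/2}\phi_{\tilde\omega}(y+u)\,du .
$$

In both (14) and (9), take as contour the line $\mathcal L$ closed by a large semicircle on the right. For $y\in\mathcal L$ and $|u|\le a/4$, we have $\operatorname{Re}\phi_{\tilde\omega}(y+u)\ge0$ and $|\phi_{\tilde\omega}''(y+u)|\le C|y|^{-3}$, whatever the $b_l\ge0$ are. Hence on $\mathcal L$,

$$
|e^{-s\bar\phi}-e^{-s\phi_{\tilde\omega}}|\le s\,|\bar\phi-\phi_{\tilde\omega}|\le Csh^2|y|^{-3}.
$$

The contribution of the semicircle to the difference tends to zero with increasing radius. Comparing $n^{-1}$ times (14) with (9), we obtain

$$
\big|\mathbb E_k[\langle e^{-s\,\cdot},\xi\rangle\,|\,\widetilde{\mathbf Z}]\big|\le Ch^2 .
$$

This bound also holds when $h>a/2$, because $|\langle e^{-s\,\cdot},\xi\rangle|\le K$.

For the variance, recall the Poincaré–Nash inequality (see [5]). If $\mathbf Z$ is a centered circular Gaussian vector with covariance at most $\mathbf I$, and $\Gamma$ is real and $C^1$, then $\operatorname{var}\Gamma\le2\,\mathbb E\|\partial\Gamma/\partial\overline{\mathbf Z}\|^2$. For $\Gamma=\operatorname{tr}e^{-s\mathbf Q}$ the derivative is $-\frac sn\mathbf D\mathbf Ze^{-s\mathbf Q}$. Its squared Frobenius norm is at most

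$$
\frac{s^2d_*}n\operatorname{tr}\big(\mathbf Qe^{-2s\mathbf Q}\big)\le Kd_*s .
$$

So the conditional variance of $\langle e^{-s\,\cdot},\xi\rangle$ is at most $Cs/n^2$. This proves the first two bounds, and the last two follow from (10). ∎

### B. Distance to the solution

Let $(\mu,\tilde\mu)$ solve (3) with mass $\kappa=k/n$.

**Proposition 3.** *Let $g$ be analytic near $\Delta$. Suppose that for $\operatorname{Re}q\ge0$ it has the form $g(q)=\int_0^\infty(1-e^{-sq})\,\eta(ds)$, where $\eta\ge0$ and $\int(s+s^2)\,\eta(ds)\le B$. Then*

$$
\big|\mathbb E_k\langle g,\omega\rangle-\langle g,\mu\rangle\big|\le CB/n^2 .
$$

*Proof.* We have $\omega-\mu=\xi+\mathcal T\tilde\omega-\mathcal T\tilde\mu$. By (11),

$$
\|\omega-\mu\|_*\le\|\xi\|_*+\theta_1\|\tilde\omega-\tilde\mu\|_* .
$$

Adding the symmetric inequality and using Lemma 3 gives

$$
\mathbb E_k\|\omega-\mu\|_*^2+\mathbb E_k\|\tilde\omega-\tilde\mu\|_*^2\le Cn^{-2}.
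$$

Take expectations in (12). For $g\in\mathcal H$, and also for $g$ as in the statement,

$$
\mathbb E_k\langle g,\omega-\mu\rangle=\mathbb E_k\langle g,\xi\rangle+\langle\mathcal A_{\tilde\mu}g,\mathbb E_k\tilde\omega-\tilde\mu\rangle+\mathcal O(|g|_1n^{-2}). \tag{15}
$$

Letting $g$ range over the unit ball of $\|\cdot\|_\diamond$ yields

$$
\|\mathbb E_k\omega-\mu\|_*\le\theta_1\|\mathbb E_k\tilde\omega-\tilde\mu\|_*+Cn^{-2}.
$$

With the symmetric inequality, both norms are $\mathcal O(n^{-2})$.

Now apply (15) to the function in the statement. It satisfies $|g|_1\le B$, so $\|\mathcal A_{\tilde\mu}g\|_\diamond\le CB$ by Lemma 2. Since $\xi$ has total mass zero, Lemma 3 gives $|\mathbb E_k\langle g,\xi\rangle|\le CB/n^2$. ∎

For $0<d\le d_*$ and $0<t\le1$, Proposition 3 applies with a uniform $B$ to two kinds of functions:

- $\log(1+dq)$, with $\eta(ds)=s^{-1}e^{-s/d}ds$;
- $dq/(1+tdq)$, with $\eta(ds)=(t^2d)^{-1}e^{-s/(td)}ds$.

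### C. Integration over the SNR

Replace $\widetilde{\mathbf D}$ by $t\widetilde{\mathbf D}$ with $0\le t\le1$. Let $\Phi_t$, $\mathbb E_{k,t}$ and $\mu_t$ be the corresponding objects, and put $g_t(q)=q\widetilde U'(tq)$. The first identity in (13) gives

$$
\frac d{dt}\log\Phi_t(k)=-n^2\,\mathbb E_{k,t}\langle g_t,\omega\rangle=-n^2\langle g_t,\mu_t\rangle+\mathcal O(1),
$$

uniformly in $t$ by Proposition 3. Since $\Phi_0=1$,

$$
\log\Phi(k)=-n^2\Lambda^\circ(k/n)+\mathcal O(1),\qquad \Lambda^\circ(\kappa):=\int_0^1\langle g_t,\mu_t\rangle\,dt. \tag{16}
$$

Appendix B uses (16) to show that $\Lambda^\circ=\Lambda_n$. This proves Theorem 1 for integer $k$.

### D. Real values of $k$

Apply the above with $K+3$ in place of $K$. The function $\log\Phi$ is convex. At integers it is within $C$ of the function $k\mapsto-n^2\Lambda_n(k/n)$, whose derivative is $C$-Lipschitz by Proposition 2. On $[j,j+1]$, the function $\log\Phi$ lies below the line through its values at $j$ and $j+1$. It lies above the line through its values at $j+1$ and $j+2$. On that interval, both lines are within $\mathcal O(1)$ of $-n^2\Lambda_n(k/n)$. Theorem 1 is proved. ∎

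## V. The Outage Probability: Proof of Theorem 2

### Outline of the proof

We tilt the law of $\mathbf X$ by $e^{-kI_n}$, with $k$ chosen so that $I_n$ stays within $\mathcal O(1)$ of the rate. The outage probability then depends on the density of $I_n$ near the rate. We bound this density from both sides by using the randomness of the Frobenius norm of $\mathbf X$.

### A. The tilted law

Put $R=nr$. By Theorem 1 and Proposition 2, $\log\Phi(j)=-jV_n+\mathcal O(1)$ for $j=1,2$. The Paley–Zygmund inequality gives

$$
\mathbb P\big(e^{-I_n}\ge\Phi(1)/2\big)\ge\frac{\Phi(1)^2}{4\Phi(2)}\ge c .
$$

Hence $\mathbb P(I_n\le V_n+C_0)\ge c$ for some $C_0>0$. For $R>V_n+C_0$ we have $\kappa_r=0$ and $\mathcal E_n(r)=0$, so the theorem holds in that range.

Assume now that $R\le V_n+C_0$. The logarithmic bound of Proposition 2 and the condition $r\ge r_0$ give $\kappa_r\le C$. Also $|\Lambda_n'(\kappa_r)-r|\le C_0/n$, the difference being zero when $R\le V_n$.

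Let $k=\lfloor n\kappa_r\rfloor+1$, and fix a constant $K$ such that $k+1\le Kn$. By Theorem 1 and the Lipschitz bound on $\Lambda_n'$,

$$
\Phi(j)e^{jR}\asymp e^{-n^2\mathcal E_n(r)},\qquad j=k-1,\ k,\ k+1. \tag{17}
$$

Let $\mathbb Q$ be the law of $\mathbf X$ reweighted by $e^{-kI_n}/\Phi(k)$. Then

$$
\mathbb P(I_n\le R)=\Phi(k)e^{kR}\;\mathbb E_{\mathbb Q}\big[e^{k(I_n-R)}\mathbf 1_{\{I_n\le R\}}\big]. \tag{18}
$$

Moreover, (17) shows that

$$
\mathbb E_{\mathbb Q}\,e^{\pm(I_n-R)}\le C. \tag{19}
$$

### B. The density of the mutual information

**Lemma 4.** *For $n\ge n_0$, the density of $I_n$ under $\mathbb Q$ is at most $C$ on $[r_0n/2,\infty)$ and at least $c$ on $[R-1,R]$.*

*Proof.* Write $\mathbf X=e^{u/2}\boldsymbol\Theta$, where $\boldsymbol\Theta$ has squared Frobenius norm $Nn$. Given $\boldsymbol\Theta$,

$$
I_n=J(u)=\sum_{i=1}^N\log(1+e^u\lambda_i),\qquad \lambda_i\ge0,\quad \sum_i\lambda_i\le d_*^2N .
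$$

If all $\lambda_i$ vanish, then $I_n=0$, and such $\boldsymbol\Theta$ play no role. Otherwise $J$ increases from $0$ to $\infty$, and

$$
0\le J''\le J'\le\min(N,\ d_*^2Ne^u),\qquad J'\ge\frac{J^2}{d_*^2Ne^u}. \tag{20}
$$

The last bound follows from $\log(1+x)\le x/\sqrt{1+x}$ and the Cauchy–Schwarz inequality.

Under $\mathbb Q$, the conditional density $p(u)$ of $u$ is proportional to $e^{-F(u)}$, where

$$
F(u)=Nn(e^u-u)+kJ(u).
$$

By (20), $F''(u)\asymp n^2e^u$. The minimizer $u_0$ of $F$ solves $Nne^{u_0}+kJ'(u_0)=Nn$, so $(1+Kd_*^2)^{-1}\le e^{u_0}\le1$. Therefore, uniformly in $\boldsymbol\Theta$,

$$
cn\,e^{-Cn^2(e^s-1-s)}\le p(u_0+s)\le Cn\,e^{-cn^2(e^s-1-s)}. \tag{21}
$$

In particular, $e^up(u)\le Cn$ for $n\ge n_0$. The conditional density of $I_n$ at the point $J(u)$ is $p(u)/J'(u)$. When $J(u)\ge r_0n/2$, (20) bounds it by $d_*^2Ne^up(u)/J(u)^2\le C$. This gives the upper bound.

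For the lower bound, use (19) and (21). For a suitable constant $C_1$, the inequalities $|J(u)-R|\le C_1$ and $|u-u_0|\le C_1/n$ hold together with $\mathbb Q$-probability at least $1/2$. So, with probability at least $1/2$, the direction $\boldsymbol\Theta$ admits a point $u_1$ satisfying both.

For such $\boldsymbol\Theta$, (20) gives $J'(u_1)\ge cn$. Since $0\le J''\le J'$, it also gives $J'\ge cn$ on $[u_1-1,u_1+1]$. Each value in $[R-1,R]$ is therefore attained at some $u$ with $|u-u_0|\le C/n$. There $p(u)\ge cn$ and $J'(u)\le N$, so the conditional density is at least $c$. ∎

### C. Conclusion

By Lemma 4, the expectation in (18) is at least $c\int_0^1e^{-ks}ds\ge c/k$. It is at most $C/k+e^{-kr_0n/2}\le C/k$. Since $k\asymp1+n\kappa_r$, Theorem 2 follows from (17) and (18). ∎

### D. Proof of Corollary 1

Write $\Phi(k;\mathbf P)=\mathbb Ee^{-kI_n(\mathbf P)}$. Since $I_n(\mathbf P)$ is concave in $\mathbf P$, Hölder's inequality shows that $\log\Phi(k;\mathbf P)$ is convex in $\mathbf P$. It is also invariant under conjugation of $\mathbf P$ by diagonal unitary matrices. Averaging over these matrices shows that $\Phi(k;\mathbf P)$ does not increase when $\mathbf P$ is replaced by its diagonal part, which belongs to $\mathcal P$.

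Replace $n$ by $Mn$, and $\mathbf D,\widetilde{\mathbf D},\mathbf P$ by their tensor products with $\mathbf I_M$. This does not change $\Lambda_n(\kappa;\mathbf P)$. Apply Theorem 1 with $k=\kappa Mn$ and let $M\to\infty$. We find that $\Lambda_n(\kappa;\mathbf P)$ is concave in $\mathbf P$ and does not decrease on passing to the diagonal part.

All $\mathbf P\in\mathcal P$ satisfy (A) with the same constants, and $1\le1+n\kappa_r\le Cn$. Theorem 2 therefore gives the first two assertions.

Finally, differentiate the first expression in (13) for the enlarged channel with respect to $p_j$, taking $k=\lfloor\kappa Mn\rfloor$. The derivative of $-(Mn)^{-2}\log\Phi$ is

$$
\frac1n\,\mathbb E_k\Big\langle\frac{\tilde d_jq}{1+p_j\tilde d_jq},\omega\Big\rangle .
$$

By Proposition 3 and the continuity of $\mu$ in its parameters (Appendix B), this converges uniformly to (6). ∎

## Appendix

### A. Proof of Lemma 1

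Suppose first that $m$ has finite support. After merging equal poles,

$$
\phi(y):=\phi_m(y)=\sum_{i=1}^{p}\frac{\alpha_i}{y+a_i}+\sum_{l=1}^{p'}\frac{\kappa_l}{q_l-y},
$$

with positive weights, $a\le a_1<\dots<a_p$, and distinct $q_l\ge0$. For $x\ne0$, the equation $\phi(y)=x$ has $p+p'$ roots, which depend continuously on $x$. For large $|x|$ they are

$$
y_i^-=-a_i+\frac{\alpha_i}x+\mathcal O(x^{-2}),\qquad y_l^+=q_l-\frac{\kappa_l}x+\mathcal O(x^{-2}).
$$

*Splitting the roots.* If $x\notin\Delta$, no root lies on $\mathcal L$. Hence $p$ roots stay to the left of $\mathcal L$ and $p'$ to the right. If $\operatorname{Im}x>0$, no root is real. Hence $p$ roots stay in the lower half-plane and $p'$ in the upper one.

These two splittings agree when $x$ is large and purely imaginary. They therefore agree on the connected set $\{\operatorname{Im}x>0\}\setminus\Delta$. Using complex conjugation as well, we obtain two disjoint groups $\{y_i^-\}$ and $\{y_l^+\}$, defined for all $x\in\mathbb C\setminus[0,L]$.

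For fixed $z\ge0$, the functions

$$
H(x)=\sum_l(q_l-y_l^+),\qquad H_z(x)=\sum_i\Big(\frac1{z-y_i^-}-\frac1{z+a_i}\Big)
$$

are thus analytic off $[0,L]$. They commute with conjugation, are $\mathcal O(1/x)$ at infinity, and have nonpositive imaginary part when $\operatorname{Im}x>0$. Consequently there are finite positive measures $\pi$ and $\pi_z$ on $[0,L]$ such that

$$
H(x)=\int\frac{\pi(dq)}{x-q},\qquad H_z(x)=\int\frac{\pi_z(dq)}{x-q}.
$$

*Identification of $\pi$.* Take $|x|$ large. Integration by parts and the argument principle give

$$
\frac1{2\pi\mathbf i}\oint\log\Big(1-\frac{\phi(y)}x\Big)dy=H(x)
$$

for the contour of (2). Expanding in powers of $1/x$ shows that $\pi$ has the moments (2). The case $p=0$ of (2) gives the mass of $m$. So $\mathcal Tm=\pi$.

*Identification of $\pi_z$.* Take $g(q)=-\log(1-q/x)$, again with $|x|$ large. Close $\mathcal L$ to the left, around the points $-a_i$. The same computation gives

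$$
(\mathcal A_mg)'(z)=\frac1{2\pi\mathbf i}\oint\frac{\log(1-\phi(y)/x)}{(z-y)^2}\,dy=-H_z(x).
$$

In other words,

$$
(\mathcal A_mg)'(z)=-\int g'\,d\pi_z. \tag{22}
$$

Expanding in powers of $1/x$ gives (22) for polynomials. Runge's theorem then gives it for every $g$ analytic near $\Delta$.

*The bound.* Take $x=-b$ with $0<b<a$, and put $a_{p+1}=\infty$. By the intermediate value theorem, $\phi(y)=-b$ has a root in each interval $(-a_{i+1},-a_i)$. These are the $p$ roots $y_i^-$. The sum defining $H_z$ is then bounded by a telescoping sum:

$$
\int\frac{\pi_z(dq)}{b+q}=\sum_i\Big(\frac1{z+a_i}-\frac1{z-y_i^-}\Big)\le\sum_i\Big(\frac1{z+a_i}-\frac1{z+a_{i+1}}\Big)\le\frac1{z+a}.
$$

On $[0,L]$ we have $\frac1{a+q}\le\frac{b+L}{a+L}\cdot\frac1{b+q}$. Letting $b\downarrow0$ gives

$$
\int\frac{\pi_z(dq)}{a+q}\le\frac\theta{a+z}.
$$

Together with (22), this proves $|\mathcal A_mg|_0\le\theta|g|_0$.

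A general $m\in\mathcal M$ is a weak limit of finitely supported measures of the same mass, all carried by one compact set. The moments (2) and the derivatives $(\mathcal A_mg)'(z)$ converge by dominated convergence. Both conclusions pass to the limit. ∎

### B. Proof of Proposition 2

We prove the stated properties for the function $\Lambda^\circ$ of (16), and show that it equals $\Lambda_n$. The constants $c_*$, $d_*$ and $K$ are enlarged when necessary.

*1) Regularity in $\kappa$.* Let $\mu_\kappa$ and $\tilde\mu_\kappa$ be the solution of mass $\kappa$. By (11), both are $C$-Lipschitz in $\kappa$ for $\|\cdot\|_*$. Put $\sigma=\mu_{\kappa+h}+\mu_{\kappa-h}-2\mu_\kappa$, and define $\tilde\sigma$ likewise. Add the expansions (12) at $\kappa+h$ and $\kappa-h$. The mass terms cancel, leaving

$$
\langle g,\sigma\rangle=\langle\mathcal A_{\tilde\mu_\kappa}g,\tilde\sigma\rangle+\mathcal O(|g|_1h^2).
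$$

Taking $g\in\mathcal H$ and using the symmetric relation gives $\|\sigma\|_*+\|\tilde\sigma\|_*\le Ch^2$. Hence $|\langle g,\sigma\rangle|\le C|g|_1h^2$ for every $g$ analytic near $\Delta$.

Apply this to $g_t$ and integrate over $t$. The continuous function $\Lambda^\circ$ has second differences bounded by $Ch^2$. It is therefore differentiable on $[0,K]$, with a $C$-Lipschitz derivative.

*2) A family of enlarged channels.* Let $\Lambda^\circ(\alpha,\beta,t,\kappa)$ be the function (16) for the pair $\alpha U$ and $\beta\widetilde U(t\,\cdot)$, whose derivatives have the form (7). By (8), the maps $\mathcal T$ and $\widetilde{\mathcal T}$ depend continuously on $(\alpha,\beta,t)$. They are uniform contractions, so the solution of (3) and $\Lambda^\circ$ are continuous in all four parameters. A change of variable in (16) shows that

$$
\partial_t\Lambda^\circ=\beta\langle q\widetilde U'(tq),\mu\rangle .
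$$

Let $\alpha,\beta,\kappa$ be rational. Consider the channel with normalization $1/(Mn)$ in which each $d_i$ is repeated $\alpha M$ times and each $t\tilde d_j$ is repeated $\beta M$ times. By (16),

$$
\Lambda^\circ(\alpha,\beta,t,\kappa)=-\lim_{M\to\infty}(Mn)^{-2}\log\Phi(\kappa Mn), \tag{23}
$$

where $M$ runs through the multiples of a common denominator. Since $\log\Phi$ is convex and nonpositive, $\Lambda^\circ$ is concave in $\kappa$ and nonnegative.

For the upper bound, compare the law of $\mathbf X$ with the law in which its entries have variance $\tau=1/(1+\kappa)$. Under the latter, the mean of $I_n$ is at most $\tau d_*^2N$. Jensen's inequality after this change of measure gives

$$
-\log\Phi(\kappa n)\le Nn(\tau-1-\log\tau)+\kappa n\tau d_*^2N\le Nn\big(\log(1+\kappa)+d_*^2\big).
$$

Applying this to the enlarged channels with $\alpha=\beta=t=1$ gives the bound in the proposition.

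*3) The differential equation.* For the enlarged channel, (13) reads $\Phi=\mathbb E\exp(-\beta Mn\operatorname{tr}\widetilde U(t\mathbf Q))$, and the law of $\mathbf Q$ does not depend on $\beta$. Jensen's inequality, Proposition 3 and (23) give

$$
\Lambda^\circ(\alpha,\beta',t,\kappa)-\Lambda^\circ(\alpha,\beta,t,\kappa)\le(\beta'-\beta)\,\langle\widetilde U(t\,\cdot),\mu\rangle,
$$

where $\mu$ is the solution at $\beta$. This extends to real parameters by continuity. Exchanging $\beta$ and $\beta'$ shows that $\partial_\beta\Lambda^\circ=\langle\widetilde U(t\,\cdot),\mu\rangle$. In the same way, the last expression in (13) gives $\partial_\alpha\Lambda^\circ=\langle U,\tilde\mu\rangle$. Thus $\Lambda^\circ$ is $C^1$ in $(\alpha,\beta,t)$.

The same channel can be described with the normalization $1/(Mn)$, or with the normalization $1/(sMn)$ and the SNR multiplied by $s$. By (23) and continuity,

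$$
\Lambda^\circ(1,1,1,s\kappa)=s^2\Lambda^\circ(1/s,1/s,s,\kappa).
$$

Differentiating at $s=1$ gives $\kappa(\Lambda^\circ)'=2\Lambda^\circ-S_n$, that is,

$$
\big(\Lambda^\circ/\kappa^2\big)'=-S_n/\kappa^3 .
$$

Since $\Lambda^\circ/\kappa^2\to0$ at infinity, integration yields $\Lambda^\circ=\Lambda_n$.

*4) The limit $\kappa\to0$.* For $m=0$, Cauchy's formula gives $\mathcal A_0g=g\circ U'-g(0)$. By (12),

$$
\langle g,\mu\rangle=\langle g\circ U',\tilde\mu\rangle+\mathcal O(\kappa^2).
$$

Any limit point of $(\mu/\kappa,\tilde\mu/\kappa)$ therefore consists of two probability measures that are images of each other under $U'$ and $\widetilde U'$.

Apply Lemma 1 with $m=0$ and $g(q)=\log(a+q)$. It shows that both maps are strict contractions of $[0,L]$ for the distance $|\log(a+q)-\log(a+q')|$. The two limits are thus the point masses at the unique nonnegative solution $(\delta,\tilde\delta)$ of (1).

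It follows that $S_n(\kappa)/\kappa\to V_n/n$. On the other hand, $S_n/\kappa=2\Lambda_n/\kappa-\Lambda_n'\to\Lambda_n'(0)$. This completes the proof. ∎

**Remark (the variance).** Suppose that $\mathbf D$ and $\widetilde{\mathbf D}$ are nonzero. The variance in the CLT of [5] is $\sigma_n^2=-\log\big(1-U''(\tilde\delta)\widetilde U''(\delta)\big)$. We claim that

$$
\Lambda_n(\kappa)=\kappa V_n/n-\kappa^2\sigma_n^2/2+o(\kappa^2),\qquad \kappa\to0 .
$$

Fix an integer $k\ge1$, and enlarge the channel $M$ times. Theorem 1 at $k+1$ gives uniform integrability, so the CLT yields $\mathbb Ee^{-k(I_{Mn}-MV_n)}\to e^{k^2\sigma_n^2/2}$. Comparing with Theorem 1 at $k$ gives

$$
\limsup\Big|\frac{\Lambda_n(\kappa)-\kappa V_n/n}{\kappa^2}+\frac{\sigma_n^2}2\Big|\le\frac C{k^2}
$$

along $\kappa=k/(Mn)$. Because $\Lambda_n'$ is Lipschitz, the same bound holds along all $\kappa\to0$. Letting $k\to\infty$ proves the claim.
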